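\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Markov approximation by a telescoping sum]{Markov approximation in the
$\bar d$-metric by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chains of infinite order, canonical Markov approximation,
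$\bar d$-distance, coupling}
\subjclass[2020]{Primary 60G10; Secondary 60K99}

\begin{abstract}
Gallo, Lerasle and Takahashi proved that the canonical Markov approximations of
a very weakly non-null chain converge in $\bar d$ at least as fast as the
continuity rate, when this rate is summable. We give a short proof, with an
explicit constant, based on one telescoping sum. It uses no coalescence time,
auxiliary Markov chain or renewal theory. We also recover their two bounds for
discontinuous kernels, one of them under a weaker hypothesis.
\end{abstract}

\maketitle

\section{{\bf INTRODUCTION}}

In a chain of infinite order, the law of each symbol is a function of all the
symbols that precede it. Conditioning on the last $k$ symbols only gives a
Markov chain of order $k$, the canonical approximation. The $\bar d$-distance of
\cite{O} measures the error of this approximation by the frequency with which
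the two chains must differ when they are run together.

\vspace{0.2cm}

\cite{BFG} bounded this distance by a multiple of the continuity rate, for
summable rates defined through ratios of transition probabilities. \cite{FG}
treated weakly non-null kernels, for which some symbol has probability bounded
below whatever the past. The main theorem of \citet[Theorem 4.1]{GLT} only
requires \emph{very weak} non-nullness, a condition due to \cite{DP} under which
every symbol may be forbidden by some past. The purpose of this article is to
give a short proof of that theorem.

\vspace{0.2cm}

We run the two chains forward with the same uniform variables and slide a window
of length $k$ along them. Call the window good when the chains agree throughout
it. At each step, a good window turns bad with probability at most the
continuity rate. Bad windows turn good equally often, because the two kinds of
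change alternate. Finally, a window that begins with a disagreement is bad, and
with probability bounded below it has turned good a fixed number of steps later.
The frequency of disagreements is therefore at most a constant times the
continuity rate. Sections \ref{sec:pkey} and \ref{sec:pmain} carry this out.

\vspace{0.2cm}

In comparison, the proof of \cite{GLT} builds a backward coalescence time from
two interlaced sequences of random times, and checks that it serves for both
chains. It shows that this time is integrable, by optional sampling and the
``house of cards'' estimates of \cite{CFF}, and ends with Wald's identity. None
of these steps is needed here. The update functions are not ours: they are those
of \cite{CFF} and \cite{GLT}. The idea of following a coalescing block by
updates of growing range comes from \cite{DP}; see \cite{DLL} for recent
developments in perfect simulation.

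\vspace{0.2cm}

The arguments closest to ours are the forward couplings of \cite{CQ} and
\cite{BFG}. From them we take the idea of watching runs of agreements, and the
product that bounds the probability of a long run from below. They compare the
length of the current run with an auxiliary Markov chain on the integers, which
they then analyse. Related comparisons appear in \cite{JOP} and \cite{T}. These
works all have non-nullness assumptions stronger than the one made here. Our
contribution is to replace the comparison by the balance between entrances to
and exits from a single event, a classical identity which also underlies the
recurrence formula of \cite{K}. The balance is unaffected by what the chains do
while they are merging, so very weak non-nullness takes almost no additional
work.

\vspace{0.2cm}

Section \ref{sec:not} contains the definitions and Section \ref{sec:coup} the
coupling. The results are stated in Section \ref{sec:res} and proved in Section
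\ref{sec:proofs}. Theorems \ref{th:main}, \ref{th:hist} and \ref{th:range} imply
the theorems with the same numbers in the arXiv version of \cite{GLT}. The bounds
hold for every compatible stationary chain. The known fact that there is exactly
one such chain is never used, but we prove it in the Appendix for completeness.

\section{{\bf NOTATION AND BACKGROUND}}\label{sec:not}

\subsection{Kernels and chains}
The alphabet $A=\{1,2,\ldots\}$ is finite or countable. We write $x_m^n$ for the
word $x_m\ldots x_n$, which is empty if $n<m$. A past is a sequence
$\ux=\ldots x_{-2}x_{-1}$, and $\uz w$ is the past $\uz$ followed by the word
$w$. A \emph{kernel} is a measurable family $P(\cdot|\ux)$ of probabilities on
$A$. A stationary chain $\bX=\{X_n\}_{n\in\Z}$ is \emph{compatible} with $P$ if
$\P(X_0=a|X_{-\infty}^{-1})=P(a|X_{-\infty}^{-1})$ a.s.\ for all $a\in A$. For
$j\ge0$ and $w\in A^j$, put
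\[
\alpha_j(a|w):=\inf_{\uz}P(a|\uz w),\qquad
\alpha_j(w):=\sum_{a\in A}\alpha_j(a|w),\qquad
\alpha_j:=\inf_{w\in A^j}\alpha_j(w).
\]
Both $\alpha_j(a|x_{-j}^{-1})$ and $\alpha_j$ are non-decreasing in $j$. The
sequence $1-\alpha_j$ is the \emph{continuity rate}, and $P$ is \emph{weakly
non-null} if $\alpha_0>0$.

The \emph{canonical $k$-step Markov approximation} $\bX^{[k]}$ of a compatible
chain $\bX$ is the stationary Markov chain of order $k$ whose words of length
$k+1$ have the same law as those of $\bX$. Its kernel
$P^{[k]}(a|w):=\P(X_0=a|X_{-k}^{-1}=w)$ is an average of the numbers
$P(a|\uz w)$, so
\begin{equation}\label{eq:minor}
P^{[k]}(a|w)\ge\alpha_k(a|w).
\end{equation}
For words of probability zero we set $P^{[k]}(a|w):=P(a|\uz w)$ with a fixed
$\uz$, so that \eqref{eq:minor} holds for all $w\in A^k$.

\subsection{The $\bar d$-distance}
For stationary chains, $\bar d(\bX,\bY)$ is the infimum of $\P(X_0\ne Y_0)$ over
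the stationary couplings of $\bX$ and $\bY$. We use the standard fact that any
coupling, stationary or not, satisfies
\begin{equation}\label{eq:avg}
\bar d(\bX,\bY)\le\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\P(X_n\ne Y_n).
\end{equation}
To see this, average the laws of the first $N$ shifts of the pair. The averages
have fixed marginals, so they are tight, and any weak limit point is a stationary
coupling. Since $\{x_0\ne y_0\}$ is open and closed, its probability passes to
the limit.

\subsection{The update function}\label{sec:update}
Given a past $\ux$, we cut $[0,1)$ from left to right into half-open intervals
labelled by symbols. For $j=0,1,\ldots$ in turn, we lay down the intervals of
\emph{level} $j$, one for each $a\in A$ in increasing order, with lengths
\[
|I_j(a|x_{-j}^{-1})|=\alpha_j(a|x_{-j}^{-1})-\alpha_{j-1}(a|x_{-j+1}^{-1}),
\]
where the last term is $0$ for $j=0$. Intervals of level $\infty$ then bring the
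total length labelled $a$ up to $P(a|\ux)$. Let $F(\ux,u)$ be the label of the
interval containing $u$. The intervals of level at most $j$ depend only on
$x_{-j}^{-1}$, and they fill $[0,\alpha_j(x_{-j}^{-1}))$.

To \emph{run} $F$ from $\ux$ with inputs $u_1,u_2,\ldots$ is to produce
$a_1=F(\ux,u_1)$, then $a_2=F(\ux a_1,u_2)$, and so on. Throughout,
$\bU=\{U_n\}_{n\in\Z}$ is an i.i.d.\ sequence of uniform variables on $[0,1)$.

\begin{defi}\label{def:vw}
Suppose that some $\alpha_j$ is positive, and let $r$ be the least such $j$. The
kernel is \emph{very weakly non-null} if there are $m\ge r$ and a set
$E\subset[0,\alpha_r)^m$ of Lebesgue measure $|E|>0$ with the following property.
When $F$ is run with inputs $u_1^m\in E$, the last $r$ of the $m$ symbols
produced do not depend on the initial past.
\end{defi}

This is the condition in Definitions 5.1 and 5.2 of \cite{GLT}, where $r$ and $E$
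are called $k^\star$ and $E_m$. They take $m>r$. We also allow $m=r$, so that a
weakly non-null kernel satisfies the condition with $r=m=0$ and $|E|=1$.

\section{{\bf CONSTRUCTION OF THE COUPLING}}\label{sec:coup}

Fix $k\ge0$. Given a past $\uy$ ending with $w\in A^k$, keep its intervals of
level at most $k$. Fill the rest of $[0,1)$ with one interval for each $a$, of
length $P^{[k]}(a|w)-\alpha_k(a|w)$, which is non-negative by \eqref{eq:minor}.
Let $F^{[k]}(\uy,u)$ be the label of $u$ in this partition. Then
$F^{[k]}(\uy,U_0)$ has law $P^{[k]}(\cdot|w)$, and for $0\le j\le k$,
\begin{equation}\label{eq:agree}
x_{-j}^{-1}=y_{-j}^{-1}\ \text{ and }\ u<\alpha_j(x_{-j}^{-1})
\quad\Longrightarrow\quad F(\ux,u)=F^{[k]}(\uy,u).
\end{equation}

Draw $X_{-\infty}^0$ and $Y_{-\infty}^0$ according to the laws of $\bX$ and
$\bX^{[k]}$, independently of each other and of $\bU$, and set
\[
X_n:=F(X_{-\infty}^{n-1},U_n),\qquad Y_n:=F^{[k]}(Y_{-\infty}^{n-1},U_n),
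\qquad n\ge1.
\]
The pair $(\bX,\bY)$ is a coupling of $\bX$ and $\bX^{[k]}$. For $n\ge0$, its
values up to time $n$ are independent of $(U_{n+1},U_{n+2},\ldots)$.

\section{{\bf STATEMENTS OF THE RESULTS}}\label{sec:res}

\subsection{A balance lemma}

\begin{lemma}\label{lem:key}
Let $(\bX,\bY)$ be any coupling of two stationary chains, let $k,s\ge1$ be
integers, and put
\[
D_n:=\{X_n\ne Y_n\},\qquad G_n:=\{X_n^{n+k-1}=Y_n^{n+k-1}\}.
\]
Suppose that $\varepsilon\ge0$ and $\rho>0$ satisfy, for all $n\ge1$,
\begin{enumerate}[(i)]
\item $\P(G_n\setminus G_{n+1})\le\varepsilon$,
\item $\P(D_n\cap G_{n+s})\ge\rho\,\P(D_n)$.
\end{enumerate}
Then $\bar d(\bX,\bY)\le s\varepsilon/\rho$.
\end{lemma}

In the rest of this section, $\bX$ is any stationary chain compatible with $P$.

\subsection{Very weakly non-null kernels}

\begin{theo}\label{th:main}
Let $P$ be very weakly non-null, with $r,m,E$ as in Definition \ref{def:vw}. For
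every $k\ge\max(r,1)$,
\begin{equation}\label{eq:main}
\bar d(\bX,\bX^{[k]})\le
\frac{m-r+1}{|E|\prod_{j=r}^{k-1}\alpha_j}\,(1-\alpha_k).
\end{equation}
In particular, if $\sum_j(1-\alpha_j)<\infty$, then
$\bar d(\bX,\bX^{[k]})\le C(1-\alpha_k)$ for all these $k$, with
\[
C:=\frac{m-r+1}{|E|\prod_{j\ge r}\alpha_j}<\infty.
\]
\end{theo}

\begin{remark}
Inequality \eqref{eq:main} does not require summability. Suppose that
$\alpha_0>0$ and $1-\alpha_k=c/k+\sigma_k$, with $0<c<1$ and
$\sum|\sigma_k|<\infty$. By monotonicity,
$k(1-\alpha_{2k})\le\sum_{j=k+1}^{2k}(1-\alpha_j)=O(1)$. Hence
$1-\alpha_k=O(1/k)$ and $-\sum_{j<k}\log\alpha_j=c\log k+O(1)$, and we get
$\bar d(\bX,\bX^{[k]})=O(k^{c-1})$. For this case, \citet[Section 4.4]{GLT} give
$O((\log k)^{3+c}\,k^{c^2+2c-1})$.
\end{remark}

\subsection{Using the symbols produced at level zero}
The intervals $I_0(a)$ of level $0$ do not depend on the past, so an input in
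$I_0(a)$ reveals the symbol produced. Following \cite{DP}, for $u\in[0,1)^j$ let
\[
J_j(u):=\{w\in A^j:\ w_i=a\text{ whenever }u_i\in I_0(a)\},\qquad
A_j(u):=\inf_{w\in J_j(u)}\alpha_j(w),
\]
so that $A_0=\alpha_0$. Let $\ell:=\inf\{j\ge0:U_0<A_j(U_{-j}^{-1})\}$.

\begin{theo}\label{th:hist}
Suppose that $\alpha_0>0$ and $\E\ell<\infty$. Choose $M$ with
$\sum_{j\ge M}\P(\ell>j)\le1/2$. For every $k\ge0$,
\[
\bar d(\bX,\bX^{[k]})\le2\alpha_0^{-M}\,\P(\ell>k).
\]
\end{theo}

\begin{remark}
Since $A_j(U_{-j}^{-1})$ is non-decreasing in $j$,
\begin{equation}\label{eq:ell}
\{\ell>j\}=\{U_0\ge A_j(U_{-j}^{-1})\}.
\end{equation}
Therefore
$\E\ell=\E\sum_j(1-A_j(U_{-j}^{-1}))\le\E\prod_jA_j(U_{-j}^{-1})^{-1}$. The
hypothesis in \cite{GLT} is that the last expectation is finite. This also forces
$\alpha_0>0$, so it implies ours.
\end{remark}

\subsection{Other range partitions}
In Section \ref{sec:update} one may use any non-negative lengths
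$|I_j(a|x_{-j}^{-1})|$, $0\le j\le\infty$, whose sum over $j$ is $P(a|\ux)$.
These are the \emph{range partitions} of \cite{GLT}. For the corresponding $F$,
let $\Theta'$ be the set of times $t\le0$ such that, from every past, the run
with inputs $U_t,\ldots,U_0$ uses a level at most $i-t$ at each time
$i\in[t,0]$.

\begin{theo}\label{th:range}
For any choice of range partitions and every $k\ge0$,
\[
\bar d(\bX,\bX^{[k]})\le\P(\Theta'\cap[-k,0]=\emptyset).
\]
In particular, $\bar d(\bX,\bX^{[k]})\le\P(\theta<-k)$ for any random time
$\theta$ that a.s.\ belongs to $\Theta'$.
\end{theo}

\section{{\bf PROOFS OF THE RESULTS}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:pkey}
The events $D_n$ and $G_n$ are disjoint, so (ii) gives
\[
\rho\,\P(D_n)\le\P(G_{n+s}\setminus G_n)
=\P(G_n\setminus G_{n+s})+\P(G_{n+s})-\P(G_n).
\]
The event $G_n\setminus G_{n+s}$ is covered by the $s$ events
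$G_i\setminus G_{i+1}$, $n\le i<n+s$, so by (i) its probability is at most
$s\varepsilon$. When we sum over $n$, the other two terms telescope, and
\[
\rho\sum_{n=1}^N\P(D_n)\le Ns\varepsilon+s.
\]
Divide by $\rho N$ and apply \eqref{eq:avg}. \qed

\subsection{Proof of Theorem \ref{th:main}}\label{sec:pmain}
We apply Lemma \ref{lem:key} to the coupling of Section \ref{sec:coup}, with
$s:=m-r+1$.

By \eqref{eq:agree} with $j=k$, if $G_n$ occurs and $U_{n+k}<\alpha_k$, then
$G_{n+1}$ occurs. Thus (i) holds with $\varepsilon:=1-\alpha_k$.

For (ii), note that $n+s+r=n+m+1$, and consider
\[
R_n:=\{U_{n+1}^{n+m}\in E\}\cap\{U_{n+s+j}<\alpha_j\text{ for }r\le j<k\}.
\]
This event is independent of $D_n$ and has probability
$\rho:=|E|\prod_{j=r}^{k-1}\alpha_j>0$. So it suffices to show that
$R_n\subset G_{n+s}$.

On $R_n$, the inputs at times $n+1,\ldots,n+m$ are below $\alpha_r$. For such
inputs $F^{[k]}$ and $F$ coincide, by \eqref{eq:agree} with $\ux=\uy$ and $j=r$.
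During these $m$ steps, both chains are therefore runs of $F$ with the same
inputs in $E$, and they agree at the last $r$ times, $n+s,\ldots,n+s+r-1$.
Applying \eqref{eq:agree} with $j=r,\ldots,k-1$ in turn extends the agreement to
each time $n+s+j$. Hence $G_{n+s}$ occurs, and \eqref{eq:main} follows.

Finally, $\alpha_j>0$ for $j\ge r$, so $\sum_j(1-\alpha_j)<\infty$ implies
$\prod_{j\ge r}\alpha_j>0$. \qed

\subsection{Proof of Theorem \ref{th:hist}}\label{sec:phist}
We use the same coupling. For $n\ge1$, the word $X_n^{n+j-1}$ belongs to
$J_j(U_n^{n+j-1})$. So for $0\le j\le k$, \eqref{eq:agree} gives
\begin{equation}\label{eq:agree2}
X_n^{n+j-1}=Y_n^{n+j-1}\ \text{ and }\ U_{n+j}<A_j(U_n^{n+j-1})
\quad\Longrightarrow\quad X_{n+j}=Y_{n+j}.
\end{equation}
If $k=0$, this yields $\P(X_n\ne Y_n)\le\P(\ell>0)$, and we conclude by
\eqref{eq:avg}. Let $k\ge1$. By \eqref{eq:ell} and \eqref{eq:agree2} with $j=k$,
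condition (i) holds with $\varepsilon:=\P(\ell>k)$. Put
\[
R:=\{U_j<A_j(U_0^{j-1})\text{ for all }j\ge0\}.
\]
The translate of $R$ starting at time $n+1$ is independent of $D_n$, and it
implies $G_{n+1}$ by \eqref{eq:agree2} and induction on $j$. So (ii) holds with
$s=1$ and $\rho:=\P(R)$. It remains to show that $\P(R)\ge\alpha_0^M/2$.

Obtain $\bU'$ from $\bU$ by replacing each of $U_0,\ldots,U_{M-1}$ that is at
least $\alpha_0$ by an independent uniform variable on $[0,\alpha_0)$. Then
$\bU'$ has the law of $\bU$ conditioned on
$H:=\{U_0,\ldots,U_{M-1}<\alpha_0\}$. The sequence $\bU'$ satisfies the
inequalities defining $R$ for $j<M$, because $A_j\ge\alpha_0$. It satisfies those
for $j\ge M$ whenever $\bU$ does, because the replacement can only shrink the
sets $J_j$. By \eqref{eq:ell} and a union bound,
\[
\P(R|H)\ge1-\sum_{j\ge M}\P(\ell>j)\ge\frac12.
\]
Since $\P(H)=\alpha_0^M$, the proof is complete. \qed

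\subsection{Proof of Theorem \ref{th:range}}
For $w\in A^k$, the intervals of level at most $k$ labelled $a$ have total length
at most $P(a|\uz w)$ for every $\uz$, hence at most $P^{[k]}(a|w)$. We can
therefore complete them to a partition for $P^{[k]}$ and couple the chains as in
Section \ref{sec:coup}. Implication \eqref{eq:agree} remains true when its
condition on $u$ is replaced by ``$u$ has level at most $j$ for $\ux$''.

Let $n>k$. Suppose that the set $\Theta'$, defined with $n$ in place of $0$,
contains a time $t\in[n-k,n]$. Then $\bX$ uses a level at most $i-t\le k$ at each
time $i\in[t,n]$, and induction on $i$ gives $X_t^n=Y_t^n$. By stationarity of
$\bU$, it follows that $\P(X_n\ne Y_n)\le\P(\Theta'\cap[-k,0]=\emptyset)$. Now
apply \eqref{eq:avg}. \qed

\appendix
\section{Existence and uniqueness of the chain}

The following result and its proof are in substance those of \cite{CFF} and
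\cite{DP}.

\begin{prop}
Exactly one stationary law is compatible with $P$ in each of the following cases:
\begin{enumerate}[(a)]
\item $P$ is very weakly non-null and $\sum_j(1-\alpha_j)<\infty$;
\item $\alpha_0>0$ and $\E\ell<\infty$;
\item $\Theta'\ne\emptyset$ a.s.\ for some choice of range partitions.
\end{enumerate}
\end{prop}

\begin{proof}
Almost surely there is a finite $T$ such that all runs of $F$ with inputs
$U_{-T},\ldots,U_0$ produce the same symbol at time $0$, using a level at most
$T$. In case (c), take $-T\in\Theta'$. In cases (a) and (b), consider
respectively the event $R_n$ with $k=\infty$ and the event $R$. Each has positive
probability, so by ergodicity of $\bU$ its translates occur arbitrarily far in
the past. The inductions of Sections \ref{sec:pmain} and \ref{sec:phist}, applied
to two runs of $F$, then give the claim. Runs started before $-T$ also produce
that symbol at a level at most $T$.

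Start a run at time $t$ from an arbitrary past, and let $t\to-\infty$. By the
claim and its translates, the symbol at each time $n$ is eventually constant.
Call it $X_n$. The chain $\bX$ is stationary, does not depend on the pasts
chosen, and $X_n$ is a function of $U_{-\infty}^n$. For $t$ sufficiently negative
the run agrees with $\bX$ on $[-T,0]$, and its level at time $0$ is at most $T$.
Thus $X_0=F(X_{-\infty}^{-1},U_0)$, and $\bX$ is compatible with $P$.

Finally, let $\mu$ be any compatible stationary law, and draw the initial past
from $\mu$, independently of $\bU$. For every $t$ the resulting sequence has law
$\mu$, and it converges to $\bX$ as $t\to-\infty$. So $\mu$ is the law of $\bX$.
\end{proof}

\end{document}
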